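\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\HoTT}{\ensuremath{\mathsf{HoTT}}}
\newcommand{\Hs}{\ensuremath{\mathsf{HoTT_{sua}}}}
\newcommand{\Cs}{\ensuremath{\mathsf{Catt_{sua}}}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\ctr}{\mathsf{ctr}}
\newcommand{\Sing}{\mathsf{Sing}}
\newcommand{\coh}{\mathsf{coh}}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Tm}{\operatorname{\mathsf{Tm}}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\Corr}{\mathsf{Corr}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\sub}[1]{\llbracket #1\rrbracket}
\newcommand{\mypara}[1]{\par\vspace{4pt}\noindent\emph{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
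\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{\bf Types are Strictly Associative and Unital $\infty$-Groupoids,\\ and Functions are Strict Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that homotopy type theory can be used as if every type were a strictly associative and unital $\infty$-groupoid, and every function a strict functor. We add twelve definitional equations to the identity types. We prove that they imply every equation of the theory \Cs{} of Finster, Rice and Vicary, in every dimension, and that every function then preserves every coherence definitionally. The main device is a contraction of pasting diagrams which commutes with insertion.

We then show that the equations have a model with univalent universes in every Grothendieck $\infty$-topos, and that every model of homotopy type theory is equivalent to one in which they hold. In particular the extension is conservative: a statement of ordinary homotopy type theory which has a semistrict proof also has an ordinary proof.
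\end{abstract}

\section{Introduction}

\mypara{Background.}
The iterated identity types of a type form a weak $\infty$-groupoid \cite{Lum,BG11}, on which functions act as weak functors. Both kinds of weakness are costly. A proof about higher paths must carry associators, unitors, witnesses that functions preserve composites, and then the higher cells which relate all of these. The construction of the syllepsis \cite{SK} shows how quickly this material grows. One cannot simply make everything strict, because strict $\infty$-groupoids do not model the $2$-sphere \cite{Sim}.

Finster, Rice and Vicary \cite{FRV}, building on \cite{FM,FRRV}, took this problem as the motivation for their theory \Cs. There the associativity and unit laws hold definitionally in all dimensions, and a rule called \emph{insertion} lets a coherence absorb composites and identities among its arguments. However, \Cs{} describes a single $\infty$-category. It has no functions, no path induction and no universes. This leaves the question of whether the identity types of a univalent type theory can behave in the same way, and whether anything new would become provable if they did. Even consistency needs an argument: Proposition~\ref{prop:transport} shows that some natural strict laws for paths contradict univalence.

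\mypara{Contribution.}
We define an extension \Hs{} of homotopy type theory by four operations on paths and twelve equations, and prove three results.
\begin{itemize}
\item In \Hs{} every type is a model of \Cs{} with strict inverses, and every function preserves all of this structure definitionally (Theorem~\ref{thm:catt}).
\item \Hs{} has a model in every Grothendieck $\infty$-topos (Theorem~\ref{thm:topos}).
\item Every model of homotopy type theory is equivalent to a model of \Hs{} (Theorem~\ref{thm:strictify}). Hence the extension is conservative (Corollary~\ref{cor:cons}).
\end{itemize}

The first result derives infinitely many equations from finitely many. A coherence between two composites $s,t$ of a pasting diagram $\sigma$ is usually obtained by path induction, along a contraction of $\sigma$ to a point. We choose a particular contraction, and in place of path induction we apply to it the function
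\[ \tau\mapsto t(\tau)\,s(\tau)^{-1}\,s(\sigma). \]
If $s=t$ this function is constant, so the coherence is an identity. The height condition which \cite{FRV} imposes on insertion is just what makes the contraction commute with it.

For the second result we replace the path space by a fibrant version of the free groupoid on it. For the third we relate an arbitrary model to its own simplicial presheaves.

\mypara{Limitations.}
We do not prove that type checking in \Hs{} is decidable, and we give no implementation. Conservativity here concerns which types are inhabited. We do not claim that every new term is propositionally equal to an old one. Sections~\ref{sec:models} and~\ref{sec:cons} work in ZFC with arbitrarily large inaccessible cardinals.

\mypara{Related Work.}
The groupoid and strict $\omega$-groupoid models \cite{HS,War} have strict path algebra, but miss most homotopy types. Moore paths give strictly associative concatenation in the models of van den Berg and Garner \cite{BG12} and of Orton and Pitts \cite{OP}, which do not provide univalent universes. Our equations are modelled on the path object categories of \cite{BG12} and the Moore structures of van den Berg and Faber \cite{BF}. The essential addition is strict inverses. The strict equations between ordinary paths, for which associativity is weak, are studied in \cite{DCSK}. Rice \cite{Ric} proves partial conservativity results for \Cs{} over its weak counterpart.

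Hofmann \cite{Hof} showed that strict equations are conservative in the presence of uniqueness of identity proofs. Bocquet \cite{Boc20} studies the problem without that axiom, for a stronger notion of conservativity than ours, and reduces it to an acyclicity condition. He lists the groupoid laws for concatenation, our equations (G), among the expected examples. Those laws alone say nothing about horizontal composites, higher coherences or functions, which are our subject.

Several of our tools are borrowed. The free groupoid on a path space goes back to Milnor \cite{Mil}. We use the cobar construction as in Shulman \cite{Shu19} and Coquand, Ruch and Sattler \cite{CRS}, and gluing as in \cite{Shu15,KHS}. Our treatment of identity types under a modality is close to that of Myers \cite{Mye}. Presheaves are used to replace a model by a better one in \cite{KS,Boc23}, and in the recent proofs of the internal language conjecture \cite{Mar,Pet}. We do not rely on these four papers.

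\section{The Type Theory \texorpdfstring{\Hs}{HoTTsua}}
\label{sec:theory}

\subsection{Syntax and Models}

We write $=$ for definitional equality. By \HoTT{} we mean Martin-L\"of type theory in the following form. Types are stratified into levels $i\in\mathbb N$. There is a unit type at each level, and there are $\Sigma$- and $\Pi$-types at the larger of the levels of their arguments, all with $\eta$-rules. There are identity types and a type $\Nat$ of natural numbers, with eliminators into every level and the usual definitional computation rules. There is a universe $\mathsf U_i$ of level $i+1$, whose terms are in natural bijection with the types of level $i$. Function extensionality and univalence are axioms, each stated as a proposition.

A \emph{model} is a small contextual category with families carrying this structure. Morphisms preserve the structure strictly, and the syntax is the initial model. When we construct a larger category with families, we tacitly restrict it to the iterated extensions of the empty context. A morphism $F$ is a \emph{trivial fibration} if the maps $\Ty_i(\Gamma)\to\Ty_i(F\Gamma)$ and $\Tm(\Gamma,A)\to\Tm(F\Gamma,FA)$ are all surjective. Such a morphism is an equivalence of models in the sense of Kapulkin and Lumsdaine \cite{KL}.

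We reason about a model in the internal language of presheaves on its contexts, as in \cite[\S2]{Boc20}. There the types of level $i$ form a set $\Ty_i$, and each type $A$ has a set $\Tm A$ of terms. A function $\Tm A\to\Tm B$ is a term with a free variable, and equality is definitional equality. A constructive set-theoretic definition of an element of $\Tm A$ therefore yields a term, stably under substitution. In this section and the next we write $A$ for $\Tm A$.

\subsection{Equality Rules}

For $x:A$, let $\Sing(x)$ be the type $\sum_{y:A}\Id_A(x,y)$.

\begin{definition}
The theory \Hs{} extends \HoTT{} by four operations. For $p:\Id_A(x,y)$, $q:\Id_A(y,z)$ and $f:A\to B$ they are
\begin{gather*}
p\cdot q:\Id_A(x,z),\qquad \bar p:\Id_A(y,x),\qquad \ap_f\,p:\Id_B(fx,fy),\\
\ctr\,p:\Id_{\Sing(x)}\big((x,\refl),(y,p)\big).
\end{gather*}
They satisfy the following equations.
\begin{gather*}
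(p\cdot q)\cdot r=p\cdot(q\cdot r),\quad \refl\cdot p=p=p\cdot\refl,\quad p\cdot\bar p=\refl,\quad \bar p\cdot p=\refl \tag{G}\\[3pt]
\begin{gathered}
\ap_f(p\cdot q)=\ap_f\,p\cdot\ap_f\,q,\qquad \ap_{g\circ f}\,p=\ap_g(\ap_f\,p),\\
\ap_{\mathrm{id}}\,p=p,\qquad \ap_{\lambda\_.b}\,p=\refl
\end{gathered}\tag{F}\\[3pt]
\ap_{\mathrm{pr}_1}(\ctr\,p)=p\tag{C1}\\
\ctr(p\cdot q)=\ctr\,p\cdot\ap_{p\cdot-}(\ctr\,q)\tag{C2}\\
\ctr(\ap_f\,p)=\ap_{\Sing f}(\ctr\,p)\tag{C3}
\end{gather*}
Here $p\cdot-$ sends $(z,q)$ to $(z,p\cdot q)$, and $\Sing f$ sends $(y,p)$ to $(fy,\ap_f\,p)$.
\end{definition}

Cancellation gives $\ap_f\,\refl=\refl$ and $\ctr\,\refl=\refl$. By path induction, the four operations are therefore propositionally equal to their usual definitions in \HoTT.

\subsection{Cells}

Fix a type $A$. Its $0$-\emph{cells} are its elements, and an $(n+1)$-\emph{cell} is an element $a$ of $\Id(a^-,a^+)$ for parallel $n$-cells $a^-,a^+$. Let $A_n$ be the set of $n$-cells. We identify a cell with its reflexivity, so that $A_0\subseteq A_1\subseteq\cdots$. The $k$-source $\partial_k^-$ and $k$-target $\partial_k^+$ are then defined on all cells, and fix $A_k$.

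If $\partial_0^+a=\partial_0^-b$, we define a \emph{product} $ab$ by induction on dimension. For $1$-cells it is $a\cdot b$. For $(n+1)$-cells with $n\geq1$ it is
\[ ab:=\ap_{(-)b^-}\,a\;\cdot\;\ap_{a^+(-)}\,b\;:\;\Id(a^-b^-,a^+b^+). \]

\begin{lemma}\label{lem:cells}
The product has the following properties.
\begin{enumerate}
\item For $n\geq1$ it makes $A_n$ a groupoid with objects $A_0$. The inclusions, and the maps $\partial_k^\pm$ for $k\geq1$, are homomorphisms.
\item If $n\geq1$, the cells $a,b$ lie in $A_{n+1}$, and $g,h$ lie in $A_n$, then
\[ gah=\ap_{g(-)h}\,a,\qquad agb=(agb^-)\cdot(a^+gb). \]
\item For $\partial_k^+a=\partial_k^-b$ put $a*_kb:=a\,(\partial_k^+a)^{-1}\,b$. This makes the cells into a groupoid with objects $A_k$, and on $(k+1)$-cells it is concatenation.
\item The cells of $B=\Id_A(x,y)$ are the cells of $A$ from $x$ to $y$. The product of $B$ is $*_1$, and an expression $ab^{-1}c$ which is defined in $B$ has the same value in $A$.
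\end{enumerate}
\end{lemma}
\begin{proof}
We prove (1) and (2) by induction on $n$. The definition shows that the inclusion and the boundary maps preserve products, and with (F) it gives the first formula in (2). By (F) and (G), both bracketings of $abc$ equal $(ab^-c^-)\cdot(a^+bc^-)\cdot(a^+b^+c)$, which also gives the second formula. The unit laws follow from $\ap_{\mathrm{id}}\,a=a$. The cell $(a^+)^{-1}\bar a\,(a^-)^{-1}$ is a right inverse of $a$, and a category with right inverses is a groupoid.

The groupoid laws in (3) follow from (1); the inverse of $a$ is $(\partial_k^+a)a^{-1}(\partial_k^-a)$. For the last claim of (3) with $k\geq1$, apply (2) with $g=(a^+)^{-1}$.

In (4), the product of $B$ is $*_1$ on its $1$-cells by (3), and on higher cells by induction and (2). The expression $ab^{-1}c$ of $B$ is then
\[ a(\partial_1^+a)^{-1}\;(\partial_1^+b)b^{-1}(\partial_1^-b)\;(\partial_1^-b)^{-1}c=ab^{-1}c.\qedhere \]
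\end{proof}

\subsection{Trees}

Pasting contexts correspond to planar rooted trees \cite[\S2.4]{FRV}. A node of height $k$ with $q$ children carries variables $v_0,\dots,v_q$ of dimension $k$, and the variables of its $i$th child go from $v_{i-1}$ to $v_i$. The disc $D^n$ is the linear tree of height $n$. A \emph{labelling} of a tree $\Delta$ assigns a $k$-cell of $A$ to each variable of dimension $k$, compatibly with sources and targets. We write $A(\Delta)$ for the set of labellings.

\begin{definition}
Let $m=(m_1,\dots,m_{r-1})$ be a list of natural numbers. A \emph{chain of shape $m$} is a list $\sigma=(a_1,\dots,a_r)$ of cells such that $\partial^+_{m_j}a_j=\partial^-_{m_j}a_{j+1}$ for all $j$. Its \emph{base} is $\partial_0^-a_1$. Writing $g_j=\partial^+_{m_j}a_j$, its \emph{composite} is
\[ c(\sigma):=a_1g_1^{-1}a_2\cdots g_{r-1}^{-1}a_r. \]
Suppose that $m_j$ is at least as large as its neighbours in $m$. The \emph{merge at $j$} deletes $m_j$ from the shape, and replaces $a_j,a_{j+1}$ by $a_j*_{m_j}a_{j+1}$.
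\end{definition}

Let the leaves of $\Delta$ have heights $n_1,\dots,n_r$, and let $m_j<n_j,n_{j+1}$ be the height at which leaves $j$ and $j+1$ meet. Then $\Delta$ is obtained by gluing the discs $D^{n_j}$ along the discs $D^{m_j}$. So a labelling is the same as a chain of shape $m$ with $a_j\in A_{n_j}$ for all $j$.

\begin{lemma}\label{lem:composite}
The map $c$ is a composite of merges. For $\sigma\in A(\Delta)$, the cells $\partial_k^-c(\sigma)$ and $\partial_k^+c(\sigma)$ are the composites of the restrictions of $\sigma$ to the $k$-source and the $k$-target of $\Delta$.
\end{lemma}
\begin{proof}
Merge repeatedly at a largest $m_j$. On a tree this computes $c$ recursively: the value at a leaf is its label, and the value at any other node of height $l$ is the $*_l$-composite of the values at its children. The map $\partial_k^\pm$ commutes with $*_l$ for $l<k$, and fixes the labels of leaves below height $k$. It sends the value at a node of height $k$ to the label of $v_0$ or $v_q$. The $k$-source and $k$-target of $\Delta$ are obtained by cutting the tree at height $k$ and choosing these variables.
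\end{proof}

\section{Insertion}
\label{sec:insertion}

A function $f:A\to B$ acts on cells by iterating $\ap$, and we write $f$ for this action too. For a term $u$ of \Cs{} we write $\Sigma u$ for its suspension \cite[\S2.4]{FRV}, which lives in a context with two new objects, the \emph{poles}. This section proves the following theorem.

\begin{theorem}\label{thm:catt}
Every type $A$ of \Hs, in any context, determines a translation $u\mapsto u^A$ of \Cs{} into \Hs. It sends the base type to $A$ and arrow types to identity types, and it preserves typing, substitution and definitional equality. Moreover:
\begin{enumerate}
\item Standard coherences are sent to $c$. In particular identities are sent to $\refl$, and binary composites to the strictly invertible operations $*_k$.
\item If the poles are sent to $x$ and $y$, then $(\Sigma u)^A=u^{\Id_A(x,y)}$.
\item For every $f:A\to B$ and every assignment $\rho$ of cells of $A$ to the context of $u$, we have $f(u^A(\rho))=u^B(f\rho)$.
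\end{enumerate}
\end{theorem}

\subsection{The Contraction Construction}

We need paths in sets of chains, which need not be types.

\begin{definition}
The \emph{formal paths} in a set $Y$ are the arrows of the following groupoid with objects $Y$. It has a generator $F_*p:F(a)\to F(b)$ for each type $B$, function $F:B\to Y$ and path $p:\Id_B(a,b)$. The relations are
\[ F_*(p\cdot q)=F_*p\cdot F_*q,\qquad F_*(\ap_g\,p)=(F\circ g)_*p. \]
\end{definition}

Any function $\varphi:Y\to Y'$ acts on formal paths, by $\varphi_*F_*p=(\varphi\circ F)_*p$. If $Y$ is a type, then by (F) we can \emph{evaluate} formal paths by $F_*p\mapsto\ap_F\,p$.

Fix a shape $m$. A \emph{$k$-block} is a maximal interval $[i,i']$ of indices such that $m_j\geq k$ for $i\leq j<i'$. In any chain, the entries of one $k$-block have the same boundaries below dimension $k$. The \emph{truncation} $\sigma^k$ of a chain replaces each entry by the $k$-source of the first entry of its $k$-block. It is a chain of $k$-cells, and $(\sigma^k)^{k-1}=\sigma^{k-1}$. If $\sigma$ has base $x$ then $\sigma^0=(x,\dots,x)$, and $\sigma^k=\sigma$ for large $k$.

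Now let $\sigma=(a_1,\dots,a_r)$ be a chain of $k$-cells with $k\geq1$, and let $j$ be the first index of a $k$-block. The type $\Sing(a_j^-)$ consists of the $k$-cells $e$ with the same source as $a_j$. Define a chain $F_j(e)$ by
\[
F_j(e)_i=\begin{cases}
a_i&\text{if $i<j$,}\\
e&\text{if $i$ is in the $k$-block of $j$,}\\
e^+&\text{if $i$ is after that block, but in the $(k-1)$-block of $j$,}\\
\sigma^{k-1}_i&\text{otherwise.}
\end{cases}
\]
The chain conditions with $m_i<k-1$ hold because no boundary below dimension $k-1$ has changed. The others are visible from the formula. We have $F_1(a_1^-)=\sigma^{k-1}$. If the next $k$-block starts at $j'$ then $F_j(a_j)=F_{j'}(a_{j'}^-)$, and for the last block $F_j(a_j)=\sigma$. So the following composites are defined.

\begin{definition}[Contraction]
For a chain $\sigma$ of $k$-cells, let $K_k(\sigma):\sigma^{k-1}\to\sigma$ be the composite of the formal paths $(F_j)_*(\ctr\,a_j)$, where $j$ runs in increasing order over the first indices of the $k$-blocks. For any chain $\sigma$ with base $x$, put
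\[ K(\sigma):=K_1(\sigma^1)\cdot K_2(\sigma^2)\cdots. \]
Almost all factors are identities, since $\ctr\,\refl=\refl$. The result is a formal path from $(x,\dots,x)$ to $\sigma$ in the set of chains with base $x$.
\end{definition}

\subsection{Properties of Contraction}

\begin{lemma}\label{lem:bounded}
Let $Z$ be a set of chains with base $x$ defined by conditions of the form $a_i\in A_n$, where $i=1$ or $n\geq m_{i-1}$. If $\sigma\in Z$ then, after omitting identity factors, the formula for $K(\sigma)$ defines a formal path in $Z$.
\end{lemma}
\begin{proof}
Consider one condition, and a function $F_j$ occurring in $K_k(\sigma^k)$. If $k\leq n$ there is nothing to check. If $k>n$, then $i$ starts a $k$-block and $\sigma_i^k=a_i$. For $j=i$ the factor is an identity. For $j>i$ the $i$th entry of $F_j(e)$ is $a_i$. For $j<i$ it is a $(k-1)$-cell, which suffices if $k-1=n$. If $k-1>n$, then $i$ starts a $(k-1)$-block and the entry is again $a_i$.
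\end{proof}

The inclusion of $A(\Delta)$ into chains has the retraction $(a_j)\mapsto(\partial^-_{n_j}a_j)$, so it is injective on formal paths. By Lemma~\ref{lem:bounded} we may therefore regard the contraction of a labelling as a formal path of labellings with base $x$. Equations between such paths can be checked in chains.

Call a map $\varphi$ between sets of chains or labellings \emph{compatible} if it preserves the base and $\varphi_*K(\sigma)=K(\varphi\sigma)$ for all $\sigma$.

\begin{prop}\label{prop:merge}
Every merge is compatible.
\end{prop}
\begin{proof}
Let $\varphi$ be the merge at $j$, and put $l=m_j$. If $k\leq l$, then $j$ and $j+1$ lie in one $k$-block, and $\partial_k^-(a_j*_la_{j+1})=\partial_k^-a_j$. If $k>l$, then $j$, $j+1$ and the merged index each form a whole $k$-block, because $l\geq m_{j\pm1}$. In that case $\partial_k^-$ commutes with $*_l$. Hence $\varphi$ commutes with truncations, and it suffices to prove $\varphi_*K_k(\sigma)=K_k(\varphi\sigma)$ for a chain $\sigma$ of $k$-cells.

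For $i\neq j,j+1$, the function $\varphi F_i$ is the corresponding function for $\varphi\sigma$. This is clear if $i>j+1$. If $i<j$, then entries $j$ and $j+1$ of $F_i(e)$ fall under the same clause of the definition, because $l\geq m_{j-1}$. So both are $e$ and $l\geq k$, or both are $e^+$ and $l\geq k-1$, or both come from $\sigma^{k-1}$. In each case they merge to the required entry.

It remains to treat the factors at $j$ and $j+1$. Write $a=a_j$ and $b=a_{j+1}$, and let $F'$ be the function for $\varphi\sigma$ at the merged index. If $l\geq k$, then $a=b=a*_lb$ and there is no factor at $j+1$. There is a factor at $j$ exactly when there is one at the merged index, and then $\varphi F_j=F'$.

If $l<k$, both factors occur. Define functions $R$ and $L$ on $(k-1)$-cells as follows. If $l=k-1$, both are the identity. If $l<k-1$, put $g=\partial_l^+a$, and let $R=(-)g^{-1}b^-$ and $L=a^+g^{-1}(-)$. By Lemma~\ref{lem:cells}(2) and (3),
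\[ \varphi F_j(e)=F'(\ap_R\,e),\qquad \varphi F_{j+1}(e)=F'(\ap_R\,a\cdot\ap_L\,e),\qquad a*_lb=\ap_R\,a\cdot\ap_L\,b. \]
Put $p=\ap_R\,a$ and $q=\ap_L\,b$. By (C3) and then (C2), the image of the two factors under $\varphi$ is
\[ F'_*(\ctr\,p)\cdot F'_*\big(\ap_{p\cdot-}(\ctr\,q)\big)=F'_*\big(\ctr(p\cdot q)\big)=F'_*\big(\ctr(a*_lb)\big).\qedhere \]
\end{proof}

\begin{lemma}\label{lem:delete}
Let $r\geq2$, let $b$ be the larger of those of $m_{j-1},m_j$ which exist, and let $Z$ be the set of chains with $a_j\in A_b$. Deleting $a_j$, and that occurrence of $b$ in the shape, is a bijection $\pi$ from $Z$ to the chains of the shorter shape. Its inverse is compatible.
\end{lemma}
\begin{proof}
The entry $a_j$ is recovered as $\partial_b^+a_{j-1}$ or $\partial_b^-a_{j+1}$, so $\pi$ is a bijection. By Lemma~\ref{lem:bounded}, it suffices to show that $\pi_*K(\sigma)=K(\pi\sigma)$ for $\sigma\in Z$.

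Deletion does not change which of the remaining indices share a $k$-block. If $j$ starts a $k$-block of length at least two, then $k\leq m_j=b$ and $\partial_k^-a_j=\partial_k^-a_{j+1}$. So $\pi$ commutes with truncations. For $k>b$, the factor of $K_k$ at $j$ is an identity, and $\pi$ carries the other factors to those for $\pi\sigma$. For $k\leq b$, replace every $m_i$ by $\min(m_i,k)$. This changes neither the chains of $k$-cells nor $K_k$. On those chains $\pi$ is now a merge, so the proof of Proposition~\ref{prop:merge} applies.
\end{proof}

We recall the inserted tree of \cite[\S3.1]{FRV}. A \emph{branch} $P$ of a tree $S$ picks out a node $v$, of height $b+1$ say, whose subtree is linear. Let $T$ be a tree which is no higher than the leaf above $v$, and whose nodes below height $b$ each have exactly one child. Then $S\ll_PT$ is obtained by replacing $v$ with the children of the unique node of height $b$ in $T$, together with their subtrees. There is an inclusion $\iota$ of $T$ into $S\ll_PT$.

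\begin{cor}\label{cor:kappa}
There is a compatible map $\kappa^*:A(S\ll_PT)\to A(S)$ such that $\kappa^*\sigma$ labels the leaf above $v$ by the composite of the restriction of $\sigma$ along $\iota$, and labels the other leaves as $\sigma$ does.
\end{cor}
\begin{proof}
Let the leaf above $v$ have index $j$. Then $m_{j-1},m_j\leq b$. If $T=D^b$ and $v$ has a sibling, the leaf is deleted and the larger of $m_{j-1},m_j$ is $b$. In this case $\kappa^*$ is the map $\pi^{-1}$ of Lemma~\ref{lem:delete}. Otherwise the leaf is replaced by the leaves of $T$, which meet each other at heights at least $b$. Merging them, at a greatest height first, exhibits $\kappa^*$ as a possibly empty composite of merges.
\end{proof}

\subsection{Interpreting \texorpdfstring{\Cs}{Cattsua}}

Call two functions $s,t:A(\Delta)\to A_n$ \emph{admissible} if both send $(x,\dots,x)$ to $x$, their values are always parallel, and $\partial_0^-s(\sigma)$ is the base of $\sigma$.

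\begin{definition}
Let $s,t$ be admissible, and let $\sigma\in A(\Delta)$ have base $x$. For labellings $\tau$ with base $x$, put
\[ w(\tau):=t(\tau)\,s(\tau)^{-1}s(\sigma), \]
or $w(\tau):=t(\tau)$ if $n=0$. For $n\geq1$, every boundary of $t(\tau)s(\tau)^{-1}$ below dimension $n$ is $x$. So $w$ takes values in a single type, that of $s(\sigma)$. We define
\[ \langle s,t\rangle(\sigma):\Id\big(s(\sigma),t(\sigma)\big) \]
to be the evaluation of $w_*K(\sigma)$.
\end{definition}

\begin{lemma}\label{lem:bracket}
The function $\langle s,t\rangle$ sends $(x,\dots,x)$ to $x$. Furthermore:
\begin{enumerate}
\item $\langle s,s\rangle(\sigma)=\refl_{s(\sigma)}$.
\item If $\varphi:A(\Delta')\to A(\Delta)$ is compatible, then $\langle s\varphi,t\varphi\rangle=\langle s,t\rangle\varphi$.
\item On $A(D^{n+1})=A_{n+1}$, the function $\langle\partial_n^-,\partial_n^+\rangle$ is the identity.
\end{enumerate}
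\end{lemma}
\begin{proof}
The contraction of $(x,\dots,x)$ is an identity. In (1) the function $w$ is constant, and (2) is immediate. In (3), let $\sigma=a$. The function $w$ is constant on $n$-cells, so only $K_{n+1}$ contributes. On $\Sing(a^-)$ we have $w(e)=e^+$, so the result is $\ap_{\mathrm{pr}_1}(\ctr\,a)=a$ by (C1).
\end{proof}

We now recall what we need from \cite[\S\S2--4]{FRV}. A term of \Cs{} is a variable or a coherence $\coh(\Delta:s\to t)[\sigma]$. The terms $s$ and $t$ must either both have support $\Delta$, or have the source and the target of $\Delta$ as their supports. In the \emph{standard coherence} $\mathcal C_\Delta^{n+1}$, the terms $s,t$ are the standard terms of the $n$-source and $n$-target of $\Delta$. A standard term is the top variable of a disc, or else a standard coherence. The identity is $\mathcal C_{D^n}^{n+1}$.

Definitionally equal valid terms have a common reduct, and reduction preserves validity. A reduction step applies one of the following rules to a subterm.
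\begin{itemize}
\item \emph{Disc removal} replaces $\mathcal C^n_{D^n}$, applied to a term, by that term.
\item \emph{Endo-coherence removal} replaces $\coh(\Delta:s\to s)[\sigma]$ by the identity on $s\sub\sigma$.
\item \emph{Insertion} replaces $\coh(S:s\to t)[\sigma]$ by $\coh(S\ll_PT:s\sub\kappa\to t\sub\kappa)[\sigma']$.
\end{itemize}
In the last rule, the valid substitution $\kappa$ sends the leaf of $P$ to a standard coherence on the copy of $T$, and the other leaves to their copies. The composite of $\kappa$ and $\sigma'$ agrees syntactically with $\sigma$ on leaves.

\begin{lemma}\label{lem:head}
If $\coh(\Delta:s\to t)[\sigma]$ is valid, then $\dim\Delta\leq\dim s+1$, and the $0$-source of $s$ is the first variable of $\Delta$.
\end{lemma}
\begin{proof}
We show by induction on a valid term $u$ over a pasting context that its support has dimension at most $\dim u$, and that its $0$-source and $0$-target are the first and last objects of its support. This is clear for variables. For a coherence, the hypothesis for $s,t$ and the support conditions give the assertion of the lemma, and show that the $0$-target of $t$ is the last object of $\Delta$. The hypothesis for the arguments shows that $\sigma$ is monotone on objects, and the claim follows.
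\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:catt}]
Suppose that the valid terms of dimension at most $n$ have been translated, with all the stated properties. Terms of dimension $0$ are variables, which starts the induction. Let $\rho$ assign to each variable of dimension at most $n+1$ a cell with the boundary prescribed by its type. For terms of dimension $n+1$, define by structural recursion
\[ v^A(\rho):=\rho(v),\qquad \big(\coh(\Delta:s\to t)[\sigma]\big)^A(\rho):=\langle s^A,t^A\rangle\big(\sigma^A(\rho)\big). \]
By Lemma~\ref{lem:head} the arguments have dimension at most $n+1$. Their boundaries match up to definitional equality in dimension at most $n$, so $\sigma^A(\rho)$ is a labelling. The pair $s^A,t^A$ is admissible by Lemmas~\ref{lem:bracket} and~\ref{lem:head}. A structural induction shows that substitution is preserved, and then so is typing.

\mypara{Standard coherences.}
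For $\mathcal C^{n+1}_\Delta$, the inductive hypothesis and Lemma~\ref{lem:composite} give $s^A=\partial_n^-c$ and $t^A=\partial_n^+c$. The map $c:A(\Delta)\to A(D^{n+1})$ is compatible by Proposition~\ref{prop:merge}. Hence $\langle s^A,t^A\rangle=c$ by Lemma~\ref{lem:bracket}(2) and (3). This proves (1).

\mypara{Equality.}
It suffices to treat one reduction step. A step inside $s\to t$ is covered by the induction on dimension, and a step inside $\sigma$ by structural induction. Disc removal follows from (1), and endo-coherence removal from Lemma~\ref{lem:bracket}(1). For insertion, recall that a labelling is determined by its leaves. So (1) shows that $\kappa^A$ is the map $\kappa^*$ of Corollary~\ref{cor:kappa}, and $\kappa^*\sigma'^A=\sigma^A$. By Lemma~\ref{lem:bracket}(2),
\[ \langle s^A\kappa^*,t^A\kappa^*\rangle\,\sigma'^A=\langle s^A,t^A\rangle\,\kappa^*\sigma'^A=\langle s^A,t^A\rangle\,\sigma^A. \]

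\mypara{Suspension.}
With the translation complete, we prove (2) by induction on $u$, for all $x,y$ at once. Put $B=\Id_A(x,y)$. A labelling of $\Delta$ in $B$ is a labelling of $\Sigma\Delta$ in $A$, with each $m_j$ increased by one. Its contraction in $A$ is a factor $K_1$ followed by its contraction in $B$. The factor $K_1$ involves only the function $F_1(e)=(e,\dots,e)$. By induction $(\Sigma s)^A$ and $(\Sigma t)^A$ both send $F_1(e)$ to $e$, so $wF_1$ is constant and this factor contributes $\refl$. On the other factors, the functions $w$ for $A$ and for $B$ agree. This is Lemma~\ref{lem:cells}(4) if $\dim s\geq1$, and if $\dim s=0$ it holds because $(\Sigma s)^A$ is constant there.

\mypara{Functions.}
By (F), the action of $f$ preserves boundaries and concatenation, and by induction on dimension it preserves products. It commutes with truncations and with the functions $F_j$, so by (C3) it preserves $K$. If it commutes with $s$ and $t$, it therefore commutes with $w$ and with $\langle s,t\rangle$. Now (3) follows by induction on $u$.
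\end{proof}

\section{Models of \texorpdfstring{\Hs}{HoTTsua}}
\label{sec:models}

\begin{theorem}\label{thm:topos}
Every Grothendieck $\infty$-topos is presented by a model category which carries a model of \Hs. Its types of level $i$ classify the $\kappa_i$-small fibrations, for inaccessible cardinals $\kappa_0<\kappa_1<\cdots$, and its identity types are path objects.
\end{theorem}

\subsection{Simplicial Presheaves}

Let $\mathbb C$ be a small simplicial category. Let $\E$ be the topos of simplicial presheaves on $\mathbb C$, with the injective model structure or a left exact localisation of it. We use the following results of Shulman \cite[\S\S5, 6, 8, 11]{Shu19}.
\begin{itemize}
\item Every Grothendieck $\infty$-topos is presented by such an $\E$. It is a right proper, combinatorial, simplicial model category whose cofibrations are the monomorphisms.
\item The fibrations of $\E$ interpret type theory with $\Sigma$-, $\Pi$- and identity types, function extensionality, natural numbers, truncations and localisations.
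\item For each sufficiently large inaccessible $\kappa$ there is a univalent fibration with fibrant base whose pullbacks are exactly the $\kappa$-small fibrations.
\end{itemize}
Choose large inaccessibles $\kappa_0<\kappa_1<\cdots$ with universes $\U_i$ such that $\U_i$ is $\kappa_{i+1}$-small.

We work in the internal language of the topos $\E$, over an arbitrary context $\Gamma\in\E$. A \emph{set} is any object over $\Gamma$, and a \emph{space} is a fibration over $\Gamma$. We write $=$ for strict equality, $I$ for $\Delta^1$, and $a\sim b$ for the space of $I$-paths from $a$ to $b$. Spaces may be reasoned about in ordinary homotopy type theory.

\begin{lemma}\label{lem:section}
Let $W$ be a space with a point $w_0$, and let $Z$ be a family of spaces over $W$. If evaluation $\prod_WZ\to Z(w_0)$ is an equivalence, then it has a strict section.
\end{lemma}
\begin{proof}
All objects are cofibrant, so it suffices to show that evaluation is a fibration. A lifting problem against a trivial cofibration $J\to L$ over $\Gamma$ transposes to one for $Z\to W$ against the monomorphism $(J\times_\Gamma W)\cup_JL\to L\times_\Gamma W$. This map is a weak equivalence, by right properness and two-out-of-three.
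\end{proof}

\begin{lemma}\label{lem:cobar}
There is a functor $D$ on sets, stable under change of context and preserving $\kappa_i$-smallness, with natural maps $\nu:Y\to DY$ and $h:DY\to D((DY)^I)$ such that:
\begin{enumerate}
\item $D$ preserves finite limits, and the fibre of $D(\sum_YZ)\to DY$ over $\nu y$ is $D(Zy)$.
\item $\nu$ is a monomorphism and a levelwise weak equivalence.
\item If $Y\to\Gamma$ is a levelwise Kan fibration, then $DY\to\Gamma$ is an injective fibration.
\item $D(\mathrm{ev}_0)h=\nu_{DY}$ and $D(\mathrm{ev}_1)h=D\nu$, and $h(\nu y)=\nu(\mathrm{const}_{\nu y})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q$ be the bar construction. An $n$-simplex of $QX(c)$ is a string $c\to c_0\to\dots\to c_n$ in the category $\mathbb C_n$, with an $n$-simplex of $X(c_n)$. Let $R$ be its simplicial right adjoint, the cobar construction, and let $\nu:\mathrm{id}\to R$ be the mate of the augmentation $\varepsilon:Q\to\mathrm{id}$. For $Y\to\Gamma$ put $DY:=\Gamma\times_{R\Gamma}RY$. Since $R$ preserves limits, $D$ is stable and satisfies (1). Smallness is preserved because $\kappa_i$ is inaccessible and larger than $\mathbb C$. The functor $R$ sends levelwise fibrations to injective fibrations \cite[\S8]{Shu19}, which gives (3).

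Write $\mathsf yc$ for a representable. The map $\varepsilon:Q(\mathsf yc)\to\mathsf yc$ has a section, which takes every $c_i$ to be $c$. Replacing a final segment of the string by copies of $c$ is a homotopy over $\mathsf yc$ onto this section. So $Y(c)$ is a strong deformation retract of $RY(c)$, naturally in $Y$, and hence of $DY(c)$. This gives (2).

An $n$-simplex of $QQX(c)$ involves a string $c\to c_0\to\dots\to c_n\to c_0'\to\dots\to c_n'$. Keeping $c_0,\dots,c_{i-1},c_i',\dots,c_n'$ defines a natural homotopy from $Q\varepsilon$ to $\varepsilon Q$, lying over $X$. Its mate is a natural homotopy from $\nu R$ to $R\nu$ which becomes constant on precomposing with $\nu$. Since $R$ preserves pullbacks and cotensors, it restricts to a map $h$ satisfying (4).
\end{proof}

\subsection{The Path Groupoid}

Let $H$ be a groupoid with objects $X$, let $J\subseteq L$ be graphs on $X$, and let $J\to H$ be a map of graphs on $X$. We write $H[L/J]$ for the groupoid obtained from $H$ by freely extending this map to $L$. It is built from finite limits and colimits, so it is computed levelwise and is stable under change of context.

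Fix a regular cardinal $\theta$ such that injective fibrations are closed under $\theta$-filtered colimits, and take $\kappa_0>\theta$.

\begin{definition}
For a set $X$, regarded as a discrete groupoid, put
\[ G_0X:=X[X^I/X],\qquad G_{\beta+1}X:=G_\beta X\,[\,DG_\beta X/G_\beta X\,], \]
and take colimits at limit ordinals. Here $X\subseteq X^I$ consists of the constant paths, and $D$ is applied to each hom-set. The \emph{path groupoid} is $GX:=G_\theta X$. We write $\gamma:X^I\to G_0X$ and $\alpha:DG_\beta X\to G_{\beta+1}X$ for the canonical maps.
\end{definition}

In each level and simplicial degree these steps freely adjoin a set of arrows, so the $G_\beta X$ form an increasing union. Each $G_\beta$ is a functor, is stable under change of context, preserves $\kappa_i$-smallness, and has $G_\beta1=1$. If we write $\ap_f$ for $Gf$, then equations (G) and (F) hold.

\begin{prop}\label{prop:path}
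If $X$ is a space, then $GX\to X\times_\Gamma X$ is a fibration and $X\to GX$ is a weak equivalence.
\end{prop}
\begin{proof}
\emph{Each $G_\beta X\to X\times_\Gamma X$ is a levelwise Kan fibration.}
Consider a horn filling problem at $c\in\mathbb C$. By stability we may assume that $\Gamma=\mathsf yc\times\Delta^n$, that $x,y$ are sections of $X$, and that the horn lies in $G_\beta X(x,y)$ over $\{\mathrm{id}_c\}\times\Delta^n$.

Let $X'$ be $X$ regarded as an object over $\mathsf yc$. The graph of $X\to\Delta^n$ is a trivial cofibration $X\to X'\times\Delta^n$ over $\Gamma$, so it has a retraction over $\Gamma$. Hence $G_\beta X(x,y)$ is a retract of $G_\beta(X'\times\Delta^n)(x,y)$.

Contracting $\Delta^n$ to its vertex $0$ gives $I$-paths in $X'\times\Delta^n$, over $\Gamma$, which join $x,y$ to sections $x_0,y_0$ pulled back from $\mathsf yc$. Composing with their images under $\gamma$ gives an isomorphism
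\[ G_\beta(X'\times\Delta^n)(x,y)\;\cong\;G_\beta X'(x_0,y_0)\times\Delta^n. \]
The fibre of $G_\beta X'(x_0,y_0)$ over $\mathrm{id}_c$ is empty or isomorphic to a simplicial group. Simplicial groups are Kan complexes, so the horn has a filler.

\mypara{The map $X\to GX$ is a levelwise weak equivalence.}
Fix a level, and let $\mathrm BH$ denote the diagonal of the nerve of a groupoid $H$ in simplicial sets. Attaching $1$-cells to an aspherical complex gives an aspherical complex, and freely adjoins arrows to its fundamental groupoid. Applying this in each simplicial degree shows that $\mathrm B(H[L/J])$ is weakly equivalent to the pushout of $\mathrm BH$ along
\[ (J\times\Delta^1)\cup(L\times\partial\Delta^1)\longrightarrow L\times\Delta^1. \]
At each step of our construction $J\to L$ is a trivial cofibration, so this map is one too. By transfinite induction, $X\to\mathrm BGX$ is a weak equivalence.

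The source and target maps of $GX$ are Kan fibrations, so its nerve is a groupoid object in the $\infty$-category of spaces. Such objects are effective \cite[Theorem~6.1.0.6]{Lur}. That is, $GX$ is the homotopy pullback of $X\to\mathrm BGX\leftarrow X$. So the source map is a weak equivalence, and hence so is its section $X\to GX$.

\mypara{Fibrancy.}
The object $GX$ is also the colimit of the objects $DG_\beta X$ for $\beta<\theta$. These are injective fibrations over $X\times_\Gamma X$ by Lemma~\ref{lem:cobar}(3), and so $GX$ is one too. The map $\gamma:X^I\to GX$ is now a levelwise equivalence between injective fibrations, and hence a fibrewise homotopy equivalence. An injective fibration which is fibrewise equivalent to a fibration of the localised structure is itself such a fibration \cite[Proposition~3.3.15]{Hir}.
\end{proof}

\begin{prop}\label{prop:ctr}
The functor $G$ carries an operation $\ctr$ satisfying \textup{(C1)--(C3)}.
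\end{prop}
\begin{proof}
Put $S_x=\sum_yGX(x,y)$. Let $G^+_\beta(x,y)$ be the set of pairs $(p,d)$ with
\[ p\in G_\beta X(x,y),\qquad d\in G_\beta S_x\big((x,\refl),(y,p)\big),\qquad \ap_{\mathrm{pr}_1}d=p. \]
The rule $(p,d)\cdot(q,e)=(p\cdot q,\;d\cdot\ap_{p\cdot-}\,e)$ makes $G_\beta^+$ a groupoid on $X$. The inverse of $(p,d)$ is $(\bar p,\overline{\ap_{\bar p\cdot-}\,d})$. Equations (C1) and (C2) say that $p\mapsto(p,\ctr\,p)$ is a homomorphism into $G_\theta^+$, and (C3) says that it is natural in $X$. We construct compatible natural homomorphisms $G_\beta X\to G_\beta^+$ by giving their values on generators.

For $u\in X^I$, put
\[ \ctr(\gamma u):=\gamma\Big(i\mapsto\big(u(i),\,\gamma(j\mapsto u(\min(i,j)))\big)\Big). \]
This projects to $\gamma u$, and it is $\refl$ when $u$ is constant.

Suppose that $\ctr$ is defined on $G_\beta X$, and write $Y=G_\beta X(x,y)$. For $P\in DY$ put $Z(P)=G_\beta S_x((x,\refl),(y,\alpha P))$. Let $Y'$ be the set of pairs $(q,v)\in Y\times(DY)^I$ with $v(1)=\nu q$, and define
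\[ \psi:Y'\to\textstyle\sum_{DY}Z,\qquad \psi(q,v):=\Big(v(0),\;\ctr\,q\cdot\overline{\gamma\big(i\mapsto(y,\alpha v(i))\big)}\Big). \]
By Lemma~\ref{lem:cobar}(1) and (4), the pair $(P,hP)$ is an element of $DY'$, and its image under $D\psi$ lies over $\nu P$. This image is therefore an element of $D(Z(P))$. Put
\[ \ctr(\alpha P):=\alpha\big(D\psi(P,hP)\big). \]
The map $\ap_{\mathrm{pr}_1}$ sends the second component of $\psi(q,v)$ to $q$, so it sends $\ctr(\alpha P)$ to $\alpha P$. If $P=\nu q$, then $(P,hP)=\nu(q,\mathrm{const}_{\nu q})$, and so $\ctr(\alpha P)=\ctr\,q$. The universal property of $G_{\beta+1}X$ now extends the homomorphism. All the maps used are natural in $X$, and at limit ordinals we take unions.
\end{proof}

\subsection{Universes}

An \emph{algebra} is a closed space $N$ with a point $z$ and a map $s:N\to N$. A \emph{family over it}, in any context, is a family of spaces $Z$ over $N$ with $d_z\in Z(z)$ and $d_s\in\prod_n(Z(n)\to Z(sn))$. A \emph{section} of the family is an element $f\in\prod_NZ$ with $f(z)=d_z$ and $f(sn)=d_s(n,fn)$. A \emph{homotopy section} has paths in place of these equations.

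\begin{prop}\label{prop:model}
Let $\V_i\subseteq\U_i$ be subobjects whose inclusions are fibrations. Suppose that they contain the unit, are closed under $\Sigma$, $\Pi$ and path spaces, and satisfy $\V_i\in\V_{i+1}$. Suppose also that $\V_0$ contains an algebra over which every family with values in some $\V_j$ has a section. Then there is a model of \Hs{} whose types of level $i$ over $\Gamma$ are the maps $\Gamma\to\V_i$, and whose terms are the sections of the classified fibrations.
\end{prop}
\begin{proof}
We choose each operation once, over the object of $\E$ which parametrises its premises. This makes it strictly stable under substitution. By univalence, each $\V_i$ is closed under equivalence of $\kappa_i$-small spaces. We can therefore choose codes for the unit, for $\Sigma$ and $\Pi$, for the algebra, for $\V_i$, and for $\Id_X(x,y):=GX(x,y)$. Each code classifies a fibration isomorphic to the intended one. So the rules for the unit, $\Sigma$, $\Pi$ and universes hold, and so do (G), (F) and (C1)--(C3).

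The space $\sum_yGX(x,y)$ is contractible by Proposition~\ref{prop:path}, so Lemma~\ref{lem:section} provides path induction with its computation rule. The eliminator for $\Nat$ exists by hypothesis. Finally, $GX(x,y)$ is equivalent to $x\sim y$, and $\V_i\to\U_i$ is an embedding. So function extensionality and univalence are inherited from $\E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:topos}]
Take $\V_i=\U_i$, with the natural numbers type of $\E$.
\end{proof}

\section{Conservativity of \texorpdfstring{\Hs}{HoTTsua}}
\label{sec:cons}

\begin{theorem}\label{thm:strictify}
For every model $\M$ of \HoTT{} there are a model $\M'$ of \Hs{} and trivial fibrations $\M\leftarrow\M^\bullet\to\M'$ of models of \HoTT.
\end{theorem}

\subsection{Localisation}

Let $\mathbb C$ be the category of contexts of $\M$, and give $\E$ the injective model structure. We regard presheaves of sets as discrete objects of $\E$. This embedding preserves limits and dependent products, so $\Ty_i$, $\Tm A$ and all the operations of $\M$ are available in the internal language of $\E$. Every map between discrete objects is a fibration, since trivial cofibrations are levelwise bijective on components. So $\Ty_i$ and $\Tm A$ are spaces.

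\begin{lemma}\label{lem:choice}
The following hold in $\E$.
\begin{enumerate}
\item A merely inhabited space over a representable context has a section.
\item For a family of spaces $Z$ over $\Tm A$, there is a map $\prod_a\|Z(a)\|\to\|\prod_aZ(a)\|$.
\item A map of spaces which is $n$-connected for every external $n$ is an equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
Truncations and equivalences are computed levelwise, which gives (3). In particular, a space is merely inhabited exactly when it is levelwise surjective on vertices over its context. The Yoneda lemma now gives (1). The pullback of $\Tm A$ along a vertex $\mathsf yc\to\Gamma$ is the representable $\mathsf y(c.A)$, so (2) follows from (1).
\end{proof}

Call a space $X$ \emph{modal} if the constant map $X\to X^{\Tm\Sing(a)}$ is an equivalence for every type $A$ and every $a\in\Tm A$. This is a nullification, and hence a modality \cite{RSS}, with reflection $\eta:Y\to\bigcirc Y$. We use the following facts from \cite[\S1]{RSS}. Modal spaces are closed under $\Sigma$, path spaces and arbitrary products. A map is \emph{$\bigcirc$-connected} if its fibres have contractible reflection, and such maps are closed under composition and pullback. Restriction along them is an equivalence on sections of modal families. The $\bigcirc$-connected maps into modal spaces are exactly the maps equivalent to some $\eta$, and we call them \emph{units}.

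Since $\Tm\Sing(a)$ is inhabited, propositions are modal, and so units are surjective. Put $|A|:=\bigcirc\Tm A$. Let $\V_i\subseteq\U_i$ consist of the spaces which are merely equivalent to $|A|$ for some $A\in\Ty_i$. This is a levelwise union of components, so its inclusion is a fibration. We take $\kappa_0$ large enough that the family $|A|$, and the algebras constructed below, are $\kappa_0$-small.

Let $f$ be a map from $\Tm A$ to a modal space $X$. A family of maps
\[ \epsilon_b:\Tm\Id(a,b)\to(fa\sim fb),\qquad b\in\Tm A, \]
is the same as a path in $X^{\Tm\Sing(a)}\simeq X$. So, up to homotopy, there is exactly one such family which sends $\refl$ to the constant path. We call it the \emph{canonical} family. Its existence shows that homotopic functions of $\M$ induce homotopic maps $|A|\to|B|$, and hence that equivalences of $\M$ induce equivalences.

\begin{lemma}\label{lem:Vmodal}
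Each $\V_i$ is modal.
\end{lemma}
\begin{proof}
Let $S=\Tm\Sing(a)$. By univalence the path spaces of $\V_i$ are spaces of equivalences between modal spaces, so they are modal. Hence $\V_i\to\V_i^S$ is an embedding. Given $F:S\to\V_i$, Lemma~\ref{lem:choice}(2) shows that there merely exists $B:S\to\Ty_i$ with $F(s)\simeq|B(s)|$ for all $s$. Path induction in $\M$ gives equivalences $B(s)\simeq B(a,\refl)$. So $F$ is merely homotopic to a constant, and the embedding is surjective.
\end{proof}

\begin{prop}\label{prop:units}
Let $f:\Tm A\to X$ be a unit. Let $Y$ be a family over $X$, with units $g_a:\Tm B(a)\to Y(fa)$. Then the following maps are units:
\begin{enumerate}
\item the map $\Tm(\Sigma AB)\to\sum_XY$;
\item the canonical maps $\Tm\Id(a,b)\to(fa\sim fb)$;
\item the map $\Tm(\Pi AB)\to\prod_aY(fa)\simeq\prod_XY$;
\item the map $\Tm\mathsf U_i\cong\Ty_i\to\V_i$ which sends $A$ to $|A|$.
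\end{enumerate}
\end{prop}
\begin{proof}
The family $Y$ is modal because $f$ is surjective.

(1) The map is the composite $\sum_a\Tm B(a)\to\sum_aY(fa)\to\sum_XY$ of two $\bigcirc$-connected maps.

(2) By Lemma~\ref{lem:Vmodal}, the family $b\mapsto|\Id(a,b)|$ extends along $f$ to a family $E$ over $X$. By (1), $\sum_XE$ is the reflection of $\Tm\Sing(a)$, so it is contractible. The point of $E(fa)$ given by $\refl$ therefore yields equivalences $E(x)\simeq(fa\sim x)$. The resulting units send $\refl$ to the constant path, so they form the canonical family.

(3) We must show that $\phi_B:|\Pi AB|\to\prod_a|B(a)|$ is an equivalence. By Lemma~\ref{lem:choice}(3) it suffices to show, by induction on $n\geq-1$, that $\phi_B$ is $n$-connected for all $B$. It is surjective by Lemma~\ref{lem:choice}(2). For $u,v\in\Tm(\Pi AB)$, part (2) identifies the action of $\phi_B$ on paths from $\eta u$ to $\eta v$ with a map $|\Id(u,v)|\to\prod_a|\Id(ua,va)|$. By uniqueness of canonical families, this map is the composite
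\[ |\Id(u,v)|\longrightarrow\big|\Pi_a\Id(ua,va)\big|\longrightarrow\textstyle\prod_a|\Id(ua,va)|. \]
The first arrow is an equivalence, by function extensionality in $\M$. The second is $n$-connected by induction. Since $\eta$ is surjective, $\phi_B$ is $n$-connected on all path spaces, and hence it is $(n+1)$-connected.

(4) By Lemma~\ref{lem:Vmodal} the map extends to $E:|\mathsf U_i|\to\V_i$, which is surjective by definition. By univalence in $\M$, the type $\Sigma_{B:\mathsf U_i}(A\simeq B)$ is contractible. It is built from $\Sigma$, $\Pi$ and $\Id$, so by (1)--(3) its reflection is $\sum_x(|A|\simeq E(x))$. This is the fibre of $E$ over $|A|$. So all fibres of $E$ are contractible.
\end{proof}

\begin{lemma}\label{lem:nat}
Regard $\Tm\Nat$ and $|\Nat|$ as algebras.
\begin{enumerate}
\item Over an algebra equivalent to either of them, every family with values in some $\V_j$ has a homotopy section.
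\item For every algebra $N$ there is a strict map of algebras $N^c\to N$ which is a trivial fibration, such that every family over $N^c$ with a homotopy section has a section.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We show that the space of homotopy sections is contractible. This claim is a proposition, and it is invariant under equivalence of algebras. By Lemma~\ref{lem:choice}(2) and the surjectivity of units, we may assume that the family, its base case and its step all come from $\M$. By Proposition~\ref{prop:units}, the space is then the reflection of the corresponding type of homotopy sections in $\M$. That type is contractible, by induction and function extensionality \cite{AGS}.

(2) Apply the small object argument in the category of objects with a point and an endomorphism. It gives a trivial fibration $N^c\to N$ such that $N^c$ lifts against every strict map which is a trivial fibration. Let $Z$ be a family over $N^c$ in context $\Gamma$, with a homotopy section $f$. The spaces $Z'(n)=\sum_{d\in Z(n)}(fn\sim d)$ are contractible. The paths belonging to $f$ make $Z'$ a family over $N^c$, and the projection $Z'\to Z$ is strict. Dependent product along $N^c\times\Gamma\to N^c$ preserves trivial fibrations. So $\prod_\Gamma Z'$ has a section, and therefore so does $Z$.
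\end{proof}

By Lemma~\ref{lem:choice}(2), every family $|A|\to\V_j$ merely comes from a family of types of $\M$. Proposition~\ref{prop:units} and Lemma~\ref{lem:nat} therefore show that the $\V_i$, with the algebra $|\Nat|^c$, satisfy the hypotheses of Proposition~\ref{prop:model}. We let $\M'$ be the resulting model of \Hs.

\subsection{Gluing}

\begin{definition}
A \emph{correspondence} between $A\in\Ty_i$ and $X\in\V_i$ consists of a relation $A^\bullet:\Tm A\to X\to\U_i$, a unit $f:\Tm A\to X$, and equivalences $A^\bullet(a,x)\simeq(fa\sim x)$. We write $\Corr(A,X)$ for the space of correspondences.
\end{definition}

By univalence, $\Corr(A,X)$ is equivalent to $|A|\simeq X$. For any correspondence, $\sum_xA^\bullet(a,x)$ is contractible, and $\sum_aA^\bullet(a,x)$ has contractible reflection.

We define $\M^\bullet$ by the usual gluing construction \cite{Shu15,KHS}, with correspondences as the relations. A context consists of contexts $\Gamma$ of $\M$ and $\Gamma'$ of $\M'$, with a map $\Gamma^\bullet\to\mathsf y\Gamma\times\Gamma'$ in $\E$. A type consists of types $A$ over $\Gamma$ and $X$ over $\Gamma'$, with an element of $\Corr(A,X)$ over $\Gamma^\bullet$. A term consists of terms $a$ and $x$, with an element of $A^\bullet(a,x)$ over $\Gamma^\bullet$. Context extension takes the total space of $A^\bullet$.

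\begin{prop}
$\M^\bullet$ is a model of \HoTT, and its projections to $\M$ and $\M'$ are morphisms.
\end{prop}
\begin{proof}
The first two components of each operation are those of $\M$ and $\M'$. We choose the third once, over the object of premises.

\mypara{Unit, $\Sigma$ and $\Pi$.}
The unit type has the trivial relation. For the others, put
\begin{align*}
(\Sigma AB)^\bullet\big((a,b),(x,y)\big)&:=\textstyle\sum_{r\in A^\bullet(a,x)}B_r^\bullet(b,y),\\
(\Pi AB)^\bullet(u,v)&:=\textstyle\prod_{a,x}\prod_{r\in A^\bullet(a,x)}B_r^\bullet(ua,vx).
\end{align*}
The $\beta$- and $\eta$-rules hold strictly. Path induction on $r$ identifies these relations with the graphs of the units in Proposition~\ref{prop:units}(1) and (3), so they are correspondences.

\mypara{Universes.}
Put $\mathsf U_i^\bullet(A,X):=\Corr(A,X)$. This is equivalent to the path space $|A|\sim X$ of $\V_i$, so it is a correspondence by Proposition~\ref{prop:units}(4). Its terms are the types of level $i$.

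\mypara{Identity types.}
Given $r\in A^\bullet(a,x)$ and $r'\in A^\bullet(b,y)$, Propositions~\ref{prop:units}(2) and~\ref{prop:path} give a unit
\[ \epsilon:\Tm\Id(a,b)\to(fa\sim fb)\simeq(x\sim y)\simeq GX(x,y). \]
Put $\Id^\bullet(p,q):=(\epsilon p\sim q)$. When $(b,y,r')=(a,x,r)$, we have a path from $\epsilon(\refl)$ to $\refl$, which is the third component of reflexivity.

For path induction, fix $(a,x,r)$. Let $W$ be the space of tuples $(b,y,r',p,q,e)$ with $e\in\Id^\bullet(p,q)$, pointed by reflexivity. It is equivalent to $\Tm\Sing(a)$. Given a motive $C$ and a base case, let $Z$ be the family over $W$ obtained by applying $C^\bullet$ to the values of the eliminators of $\M$ and $\M'$. By their computation rules, the base case gives an element of $Z$ at the base point. We need a section of $Z$ with exactly this value there.

Each value of $Z$ is equivalent to a path space of a member of some $\V_j$, so $Z$ is a map $W\to\V_j$. By Lemma~\ref{lem:Vmodal} it is homotopic to a constant, and its value is modal. So evaluation at the base point is an equivalence, and Lemma~\ref{lem:section} gives the section.

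\mypara{Natural numbers.}
Write $\pi:|\Nat|^c\to|\Nat|$ for the trivial fibration. The space $N=\sum_{n,n'}(\eta n\sim\pi n')$ is an algebra, with a strict map to $\Tm\Nat\times|\Nat|^c$. Let $\Nat^\bullet(n,n')$ be the fibre of $N^c$ over $(n,n')$. This is a correspondence, and the algebra structure supplies zero and successor. Given a motive, a base case and a step, define $Z$ from the two eliminators as before. It is a $\V_j$-valued family over $N^c$, which is equivalent as an algebra to $\Tm\Nat$. Lemma~\ref{lem:nat} gives a section, which is the eliminator with its computation rules.

\mypara{Axioms.}
The type $X$ of an axiom in $\M'$ is a proposition. So $A^\bullet(a,x)\simeq(fa\sim x)$ is inhabited for the two given witnesses $a$ and $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strictify}]
By induction on the length of a context, $\Gamma^\bullet\to\mathsf y\Gamma$ is a trivial fibration and $\Gamma^\bullet\to\Gamma'$ is a $\bigcirc$-connected fibration. Types are terms of universes, so it suffices to lift terms. Fix a type $(A,X,A^\bullet)$, with unit $f$.

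Let $a$ be a term of $A$. Then $fa$ is a section of the modal family $X$ over $\Gamma^\bullet$. So it is homotopic to the restriction of a section $x$ over $\Gamma'$, and the homotopy gives an element of $A^\bullet(a,x)$.

Conversely, let $x$ be a term of $X$. Choose a section $j$ of $\Gamma^\bullet\to\mathsf y\Gamma$. The space $\sum_aA^\bullet(a,x)$ is merely inhabited, so by Lemma~\ref{lem:choice}(1) its pullback along $j$ has a section. This is a term $a$ of $\M$, with an element of $A^\bullet(a,x)$ over $j$. Since $j$ is a trivial cofibration, the element extends over $\Gamma^\bullet$.
\end{proof}

\begin{cor}\label{cor:cons}
Let $\Gamma\vdash A$ be a type of \HoTT, and let $a$ be a term of $A$ in \Hs. Then $A$ has a term $a^\circ$ in \HoTT. It can be chosen so that, for every type $\Gamma,x:A\vdash B$ of \HoTT, if $B[a]$ is inhabited in \Hs{} then $B[a^\circ]$ is inhabited in \HoTT.
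\end{cor}
\begin{proof}
Let $\M$ be the syntax of \HoTT. By initiality there is a morphism $\M\to\M^\bullet$. Its first component is the identity, and its second factors through the syntax of \Hs. Interpret $a$ in $\M'$, lift it to a term of the image of $A$ in $\M^\bullet$, and let $a^\circ$ be the first component. Substituting this lift into the image of $B$ gives a type of $\M^\bullet$ lying over $B[a^\circ]$ and over the interpretation of $B[a]$. Inhabitants of $B[a]$ lift in the same way.
\end{proof}

Since $\Gamma$ is arbitrary, the corollary still holds if further axioms stated in \HoTT{} are added to both theories. Examples are excluded middle, and higher inductive types with propositional computation rules.

\section{Examples}

\mypara{Eckmann--Hilton.}
Let $\alpha$ and $\beta$ be loops at $\refl_x$. Translating the interchanger of \Cs{} gives a path from $\alpha\cdot\beta$ to $\beta\cdot\alpha$, with no unitors in its type. Only the last factor of the contraction contributes, and the path is
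\[ \mathsf{EH}(\alpha,\beta)=\ap_{\,e\,\mapsto\, e(e^+)^{-1}\alpha\,e^+e^{-1}\beta}\,(\ctr\,\beta). \]
By insertion and endo-coherence removal, it equals $\refl$ when either argument is $\refl$. For every function $f$ we have $f(\mathsf{EH}(\alpha,\beta))=\mathsf{EH}(f\alpha,f\beta)$. In \HoTT{} the two sides of this equation do not even have the same type.

\mypara{Syllepsis.}
The five-dimensional term constructed in \cite[\S5]{FRV} translates to a syllepsis in every type of \Hs, and every function preserves it definitionally. The same holds for any other valid term of \Cs. Such terms can be combined freely with path induction and univalence. By Corollary~\ref{cor:cons}, any statement of \HoTT{} proved in this way is a theorem of \HoTT.

\mypara{Transport.}
It is natural to ask that transport also preserve concatenation strictly. This is impossible. Write $\mathsf{coe}_p:A\to B$ for transport along $p:\Id_{\mathsf U_i}(A,B)$.

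\begin{prop}\label{prop:transport}
Adding the equation $\mathsf{coe}_{p\cdot q}=\mathsf{coe}_q\circ\mathsf{coe}_p$ to \Hs{} makes it inconsistent.
\end{prop}
\begin{proof}
Univalence gives a path $p$ from $\Sing(x)$ to the unit type. For any $e:\Sing(x)$, the new equation, (G) and the $\eta$-rule for the unit type give
\[ e=\mathsf{coe}_{p\cdot\bar p}(e)=\mathsf{coe}_{\bar p}(\mathsf{coe}_p\,e)=\mathsf{coe}_{\bar p}(\star). \]
So $(x,q)=(x,\refl)$ for every loop $q$ at $x$, and hence $q=\refl$. This contradicts univalence, because $\Nat$ has a nontrivial automorphism.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGS} S.~Awodey, N.~Gambino and K.~Sojakova. Homotopy-initial algebras in type theory. \emph{J. ACM} 63, 2017.
\bibitem{BF} B.~van den Berg and E.~Faber. \emph{Effective Kan Fibrations in Simplicial Sets}. Lecture Notes in Mathematics 2321, Springer, 2022.
\bibitem{BG11} B.~van den Berg and R.~Garner. Types are weak $\omega$-groupoids. \emph{Proc. London Math. Soc.} 102, 2011.
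\bibitem{BG12} B.~van den Berg and R.~Garner. Topological and simplicial models of identity types. \emph{ACM Trans. Comput. Log.} 13, 2012.
\bibitem{Boc20} R.~Bocquet. Coherence of strict equalities in dependent type theories. arXiv:2010.14166.
\bibitem{Boc23} R.~Bocquet. Strict Rezk completions of models of HoTT and homotopy canonicity. Preprint, 2023.
\bibitem{CRS} T.~Coquand, F.~Ruch and C.~Sattler. Constructive sheaf models of type theory. \emph{Math. Structures Comput. Sci.} 31, 2021.
\bibitem{DCSK} K.~D'Angelo, L.~Cohen, L.~Serafin and D.~Kozen. Strict equality in higher identity types: axioms, completeness, decidability. arXiv:2610.28906.
\bibitem{FM} E.~Finster and S.~Mimram. A type-theoretical definition of weak $\omega$-categories. LICS 2017.
\bibitem{FRRV} E.~Finster, D.~Reutter, A.~Rice and J.~Vicary. A type theory for strictly unital $\infty$-categories. LICS 2022.
\bibitem{FRV} E.~Finster, A.~Rice and J.~Vicary. A syntax for strictly associative and unital $\infty$-categories. LICS 2024. Section numbers refer to the arXiv version.
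\bibitem{Hir} P.~Hirschhorn. \emph{Model Categories and Their Localizations}. AMS, 2003.
\bibitem{Hof} M.~Hofmann. Conservativity of equality reflection over intensional type theory. TYPES 1995.
\bibitem{HS} M.~Hofmann and T.~Streicher. The groupoid interpretation of type theory. In \emph{Twenty-Five Years of Constructive Type Theory}, Oxford University Press, 1998.
\bibitem{KHS} A.~Kaposi, S.~Huber and C.~Sattler. Gluing for type theory. FSCD 2019.
\bibitem{KL} K.~Kapulkin and P.~LeF.~Lumsdaine. The homotopy theory of type theories. \emph{Adv. Math.} 337, 2018.
\bibitem{KS} K.~Kapulkin and K.~Szumi\l o. Internal languages of finitely complete $(\infty,1)$-categories. \emph{Selecta Math.} 25, 2019.
\bibitem{Lum} P.~LeF.~Lumsdaine. Weak $\omega$-categories from intensional type theory. \emph{Log. Methods Comput. Sci.} 6, 2010.
\bibitem{Lur} J.~Lurie. \emph{Higher Topos Theory}. Princeton University Press, 2009.
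\bibitem{Mar} Y.~Maruyama. Homotopy type theory and elementary $\infty$-toposes: proof of the internal language conjecture. arXiv:2612.00624.
\bibitem{Mil} J.~Milnor. Construction of universal bundles, I. \emph{Ann. of Math.} 63, 1956.
\bibitem{Mye} D.~J.~Myers. Good fibrations through the modal prism. \emph{Higher Structures} 6, 2022.
\bibitem{OP} I.~Orton and A.~M.~Pitts. Models of type theory based on Moore paths. \emph{Log. Methods Comput. Sci.} 15, 2019.
\bibitem{Pet} M.~Petrowitsch. Homotopy type theory as the internal language of elementary $\infty$-toposes. arXiv:2612.10708.
\bibitem{Ric} A.~Rice. \emph{A Type-Theoretic Approach to Semistrict Higher Categories}. PhD thesis, University of Cambridge, 2024. arXiv:2502.17068.
\bibitem{RSS} E.~Rijke, M.~Shulman and B.~Spitters. Modalities in homotopy type theory. \emph{Log. Methods Comput. Sci.} 16, 2020.
\bibitem{Shu15} M.~Shulman. Univalence for inverse diagrams and homotopy canonicity. \emph{Math. Structures Comput. Sci.} 25, 2015.
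\bibitem{Shu19} M.~Shulman. All $(\infty,1)$-toposes have strict univalent universes. arXiv:1904.07004.
\bibitem{Sim} C.~Simpson. Homotopy types of strict 3-groupoids. arXiv:math/9810059.
\bibitem{SK} K.~Sojakova and G.~A.~Kavvos. Syllepsis in homotopy type theory. LICS 2022.
\bibitem{War} M.~A.~Warren. The strict $\omega$-groupoid interpretation of type theory. In \emph{Models, Logics, and Higher-Dimensional Categories}, AMS, 2011.
\end{thebibliography}

\end{document}
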